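\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Transversality of positive tuples of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
The $\Theta$-positive structures of Guichard and Wienhard extend total
positivity to four families of real Lie groups. Flamm, Tholozan, Wang and Zhang
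conjectured that, for each such structure, there is an integer $N$ such that
every flag is transverse to some member of any positive $N$-tuple of flags.
They proved this for certain groups, including the special linear groups and
the Hermitian groups of tube type. We prove the conjecture for all groups, over
every real closed field, with an explicit value of $N$. The proof rests on the
fact that certain functions, analogous to the pivots of the Cauchon reduction
algorithm, are piecewise monotone along positive paths.
\end{abstract}

\vskip .5cm
\noindent
{\em 2020 Mathematics subject classification:} 15B48, 14M15, 22E46, 34C10

\vskip .5cm
\noindent
{\em Key words:} Total positivity; $\Theta$-positivity; flag varieties;
Cauchon reduction; Sturm theory

\section{Introduction}

Two complete flags in $\R^n$ are \emph{transverse} if their subspaces of
complementary dimensions meet only in zero. A tuple of flags is
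\emph{positive} if, in a suitable basis, it has the form
$(u_1x,\,u_1u_2x,\,\dots,\,u_1\cdots u_Nx)$, where $x$ is the standard flag and
the $u_j$ are totally positive lower unitriangular matrices. The osculating
flags at successive points of the moment curve are the basic example.

Lusztig, \cite{lusztig}, extended total positivity to all split real groups.
Guichard and Wienhard, \cite{gw}, found a further extension, called
\emph{$\Theta$-positivity}, which also covers the Hermitian groups of tube
type, the groups $\mathrm{SO}(p,q)$ and one exceptional family. Positive tuples
of flags are the building blocks of higher Teichm\"uller theory, see
\cite{fg,glw}.

This paper concerns the following question: to how many members of a positive
tuple can a single flag fail to be transverse? Flamm, Tholozan, Wang and Zhang,
\cite{ftwz}, conjecture that the number is always bounded. That is, for every
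$\Theta$-positive structure there should be an integer $N$ such that, given any
positive $N$-tuple and any flag $y$, some member of the tuple is transverse to
$y$. Counting dimensions does not settle this, since positive tuples form an
open set, and nothing obvious keeps that set away from the special
configurations in which many hypersurfaces have a common point.

For $\mathrm{SL}_n(\R)$ the question goes back to the Grassmann convexity
conjecture of B.~Shapiro and M.~Shapiro, \cite{shsh}. This predicts that the
Wronskian of $k$ independent solutions of a disconjugate equation of order $n$
has at most $k(n-k)$ zeros. Saldanha, Shapiro and Shapiro obtained that bound
for $k=2$ in \cite{sss1}, and the bound $(n-k+1)^{2k-3}/2^{k-3}$ for $k>2$ in
\cite{sss2}. In \cite{ftwz}, the conjecture for $\mathrm{SL}_n(\R)$ is deduced
from this finiteness and is carried over to other groups by positive
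embeddings. The groups of tube type are treated there by means of the Maslov
index. Each of these arguments uses a special feature of the group in question.

Our main result (Theorem~\ref{theorem-main}) is that the conjecture of
\cite{ftwz} holds for every $\Theta$-positive structure. One proof covers all
the split groups, including those of types $D$, $E$ and $F$, as well as the
other three families. The integer $N$ is computed by a short algorithm from
the Dynkin diagram and the subset $\Theta$, and it is at most
$|\Theta|\,4^{\kappa}$, where $\kappa$ is the Coxeter number. The algorithm
gives the best possible value for the groups of tube type. We do not claim that
it does so in general, and we do not address the constant $k(n-k)$.

The method has a parallel in the work of Launois and Lenagan, \cite{ll}, on
recognising totally nonnegative cells. They attach one minor to each box of a
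matrix and write it as a product of pivots of the Cauchon reduction algorithm,
\cite{cauchon}. The minors can then be controlled one at a time, each by those
that precede it. We run the same kind of induction on a moving matrix, and
control the number of zeros of each minor in place of its sign. For a general
group the boxes become the letters of a reduced word, as they do in \cite{mc}.
For split groups, the differential identity behind the inductive step is a form
of the Wronskian relation of Mukhin and Varchenko, \cite{mv}, and is closely
related to the identity for generalised minors in \cite{fz}. Counting zeros by
Wronskians and Rolle's theorem is classical, see for example \cite{vp}.

Section~\ref{section-positive} recalls $\Theta$-positivity and shows that every
positive tuple lies on a positive path. In Section~\ref{section-pivots} we
define pivots for an arbitrary $\Theta$-positive structure and prove that they
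are monotone. Section~\ref{section-counting} contains the algorithm, the main
theorem and some examples.

\section{Positive tuples and positive paths}\label{section-positive}

Let $G$ be a connected simple real linear Lie group, with Lie algebra $\fg$.
Fix a maximal split subspace $\fa$ and a set $\Delta$ of simple restricted
roots. Let $W$ be the Weyl group, with longest element $w_0$, and let $B$ and
$B^-$ be the corresponding opposite minimal parabolic subgroups. We write $V$
for the unipotent radical of $B$.

\begin{nota}
\begin{itemize}
\item For $I\subseteq\Delta$, let $P_I=L_IU_I$ be the parabolic subgroup
containing $B$ whose Levi factor $L_I$ has simple roots $\Delta\setminus I$.
The opposite subgroup is $P_I^-$, the Weyl group of $L_I$ is $W_I$, and the
identity component of $L_I$ is $L_I^\circ$.
\item Fix a nonempty set $\Theta\subseteq\Delta$. We omit the subscript $I$ on
$P$, $P^-$, $L$ and $U$ when $I=\Theta$, and we set $\F:=G/P^-$.
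\item For $\alpha\in\Theta$, let $\fu_\alpha$ be the sum of the root spaces
whose roots have coefficient $1$ at $\alpha$ and coefficient $0$ at the other
elements of $\Theta$.
\end{itemize}
\end{nota}

\begin{definition}\cite{gw}
A \emph{$\Theta$-positive structure} on $G$ is a choice, for each
$\alpha\in\Theta$, of an $L^\circ$-invariant closed convex cone
$c_\alpha\subset\fu_\alpha$ that contains no line and has nonempty interior
$c_\alpha^\circ$.
\end{definition}

By \cite{gw}, such a structure exists exactly in the following cases: $G$ is
split and $\Theta=\Delta$; $G$ is Hermitian of tube type and $\Theta$ consists
of the long simple root; $G$ is locally $\mathrm{SO}(p,q)$, with $2\le p<q$,
and $\Theta$ consists of the $p-1$ long simple roots; or $G$ has restricted
root system $F_4$ and $\Theta$ consists of the two long simple roots. From now
on we fix such a structure. We need the three facts below. The first two can be
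read from the list, and the third is the construction of the positive semigroup
in \cite{gw}.
\begin{enumerate}
\item[(P1)] For $\alpha\in\Theta$, the root space $\fg_\alpha$ is a line
$\R E_\alpha$, and $2\alpha$ is not a root.
\item[(P2)] No connected component of $\Delta\setminus\Theta$ is adjacent to
two elements of $\Theta$ in the Dynkin diagram.
\item[(P3)] The \emph{positive semigroup} $U^{>0}$ is open in $U$. For a
certain sequence $\beta_1,\dots,\beta_m$ in $\Theta$, it is the image of the map
\[
\Phi:c^\circ_{\beta_1}\times\dots\times c^\circ_{\beta_m}\longrightarrow U,
\qquad (v_1,\dots,v_m)\longmapsto \exp(v_1)\cdots\exp(v_m).
\]
\end{enumerate}

\begin{definition}
A tuple $(x_1,\dots,x_N)$ in $\F$ is \emph{positive} if, for some choice of the
cones, there are $g\in G$ and $u_1,\dots,u_N\in U^{>0}$ such that
$x_j=gu_1\cdots u_jP^-$ for all $j$.
\end{definition}

In all four cases $P$ is conjugate to $P^-$, so $G/P$ is another copy of $\F$.
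It is customary to count the two base flags $gP$ and $gP^-$ among the members
of the tuple. This gives the same notion, because a positive tuple can always
be lengthened, see \cite{glw}. It will be convenient to keep the tuple in
$G/P^-$ and to take the test flag $y$ in $G/P$.

Next we recall the Bruhat decomposition $G=\bigsqcup_{w\in W}BwB^-$. The cell
$BwB^-$ has codimension at least $\ell(w)$, and its closure is the union of the
cells indexed by the elements $w'\ge w$, see \cite{bt}. The open set $P_IP_I^-$
is the union of the cells with $w\in W_I$. Multiplication is a diffeomorphism
from $U_I\times P_I^-$ onto this set.

\begin{definition}
Let $I\subseteq\Theta$. The flag $x=gP^-$ is \emph{$I$-transverse} to $y=hP$ if
$h^{-1}g\in P_IP_I^-$, and it is \emph{transverse} to $y$ if this holds for
$I=\Theta$. For $\alpha\in\Theta$, let $H_\alpha(h)$ be the set of flags in $\F$
that are not $\{\alpha\}$-transverse to $hP$, and set
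\[
H^\circ_\alpha(h):=hBs_\alpha P^-/P^-.
\]
\end{definition}

We abbreviate $\{\alpha\}$ to $\alpha$. As $W_I=\bigcap_{\alpha\in I}W_\alpha$,
a flag is $I$-transverse to $y$ precisely when it is $\alpha$-transverse to $y$
for all $\alpha\in I$. The set $H_\alpha(h)$ depends only on the coset
$hP_\alpha$. Since $w\notin W_\alpha$ if and only if $w\ge s_\alpha$, the facts
above give the following.

\begin{lemma}\label{lemma-bruhat}
The set $H_\alpha^\circ(h)$ is dense in $H_\alpha(h)$. Its complement in
$H_\alpha(h)$ is a finite union of submanifolds of $\F$ of codimension at least
two. \qed
\end{lemma}

\begin{definition}
Let $C$ be the set of sums $\sum_{\alpha\in\Theta}X_\alpha$ with
$X_\alpha\in c_\alpha^\circ$ for every $\alpha$. A \emph{positive path} is a
continuous, piecewise smooth map $g$ from an interval to $G$ such that
$g^{-1}g'\in C$. At a corner, this is required of both one-sided derivatives.
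We write $x(t):=g(t)P^-$ for the associated path in $\F$.
\end{definition}

For $\mathrm{SL}_n(\R)$, a smooth version of the next lemma is due to Goulart
and Saldanha, \cite{gs}. The argument is a standard one from control theory.

\begin{lemma}\label{lemma-path}
Every element of $U^{>0}$ is a finite product of elements of $\exp(C)$.
Consequently, if $u_1,\dots,u_N\in U^{>0}$, there are a positive path
$g:[0,T]\to U$ and times $0<t_1<\dots<t_N<T$ with $g(t_j)=u_1\cdots u_j$.
\end{lemma}

\begin{proof}
Let $R$ be the semigroup generated by $\exp(C)$, and fix $X\in C$. For
$\varepsilon>0$, the map
\[
\Phi_\varepsilon(v_1,\dots,v_m):=
\exp(v_1+\varepsilon X)\cdots\exp(v_m+\varepsilon X)
\]
takes its values in $R$, and $\Phi_0=\Phi$. If $u\in U^{>0}$ is a regular value
of $\Phi$, then the implicit function theorem shows that $u$ is an interior
point of the image of $\Phi_\varepsilon$ for small $\varepsilon>0$. By Sard's
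theorem, $R$ therefore contains a dense open subset $O$ of $U^{>0}$.

Now let $u\in U^{>0}$ be arbitrary. The set of $a\in U^{>0}$ with
$a^{-1}u\in U^{>0}$ is open. It is nonempty because $1$ lies in the closure of
$U^{>0}$. Each of the conditions $a\in O$ and $a^{-1}u\in O$ holds on a dense
open part of this set, so some $a$ satisfies both. Thus $u=a(a^{-1}u)\in R$.

For the second assertion, concatenate the arcs of one-parameter subgroups given
by these factorisations, and add one further arc at the end.
\end{proof}

\section{Pivots}\label{section-pivots}

We begin with a calculation for matrices that illustrates the general argument.

\begin{example}\label{example-cauchon}
Let $M(t)$ be a $k\times n$ matrix whose columns satisfy $M_c'=\rho_cM_{c+1}$
for $c<n$ and $M_n'=0$, where the functions $\rho_c$ are positive. Denote by
$D_{r,c}$ the minor on the rows $r,\dots,k$ and the columns $c,\dots,e$, where
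$e=c+k-r$, and set $D_{k+1,c}:=1$. These are among the final minors of
\cite{ll}. For a generic matrix, the pivot of the Cauchon reduction algorithm
at the box $(r,c)$ is $\tau_{r,c}=D_{r,c}/D_{r+1,c+1}$. For $e<n$, a three-term
Pl\"ucker relation gives
\[
\tau_{r,c}'=\rho_e\,\frac{D_{r,c+1}\,D_{r+1,c}}{D_{r+1,c+1}^{\,2}}.
\]
The three minors on the right belong to boxes that the algorithm visits before
$(r,c)$. On an interval where none of them vanishes, the pivot is strictly
monotone, and so $D_{r,c}$ has at most one zero there.
\end{example}

We now construct the corresponding functions for $G$. Fix $\alpha\in\Theta$ for
the rest of this section, and set $e_\alpha(a):=\exp(aE_\alpha)$. By (P1), the
spaces $\fg_{\pm\alpha}$ generate a copy of $\mathfrak{sl}_2(\R)$. Choose the
representative $\dot s_\alpha$ of $s_\alpha$ in the corresponding subgroup, and
note that $\dot s_\alpha^2\in B\cap B^-$.

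Let $V_\alpha$ be the subgroup of $V$ whose Lie algebra is the sum of the
positive root spaces other than $\fg_\alpha$. It is normalised by
$e_\alpha(\R)$ and by $\dot s_\alpha$, and $V=V_\alpha\rtimes e_\alpha(\R)$.
Hence there is a homomorphism
\[
\xi:V\to\R,\qquad \xi\bigl(v\,e_\alpha(a)\bigr):=a\quad(v\in V_\alpha).
\]
Its differential $\lambda$ reads off the coefficient of $E_\alpha$. Finally, let
$I(\alpha)$ consist of $\alpha$ and those of its neighbours in the Dynkin
diagram that lie in $\Theta$.

\begin{definition}
Let $h\in G$, and suppose that $x=gP^-$ is $I(\alpha)$-transverse to $hP$. Write
$h^{-1}g=up$, with $u\in U_{I(\alpha)}$ and $p\in P^-_{I(\alpha)}$. The
\emph{pivot} of $x$ with respect to $h$ is $\tau_h(x):=\xi(u)$.
\end{definition}

The element $u$ depends only on $h$ and $x$, and it does so smoothly.

\begin{lemma}\label{lemma-adjacent}
Let $h\in G$ and $a\in\R$, and set $h^+:=h\,e_\alpha(a)\,\dot s_\alpha$.
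\begin{enumerate}
\item If $\beta\in\Theta$ and $\beta\ne\alpha$, then $H_\beta(h^+)=H_\beta(h)$.
\item Every flag in $H_\alpha^\circ(h^+)$ is transverse to $hP$.
\item If $x$ is $I(\alpha)$-transverse to $hP$, then $x\in H_\alpha(h^+)$ if
and only if $\tau_h(x)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $e_\alpha(a)\dot s_\alpha\in P_\beta$.

For the second, note that $\dot s_\alpha^{-1}e_\alpha(\R)\dot s_\alpha\subset
P^-$, so that $Bs_\alpha P^-=V_\alpha\dot s_\alpha P^-$. Therefore
\[
h^+Bs_\alpha P^-
=h\,e_\alpha(a)\,(\dot s_\alpha V_\alpha\dot s_\alpha^{-1})\,\dot s_\alpha^2P^-
\subseteq hVP^-.
\]

For the third, write $x=gP^-$ and $h^{-1}g=v\,e_\alpha(\tau)\,p$, where
$v\in V_\alpha$, $\tau=\tau_h(x)$ and $p\in P^-_{I(\alpha)}\subseteq
P^-_\alpha$. Then
\[
(h^+)^{-1}g\in V_\alpha\,\dot s_\alpha^{-1}e_\alpha(\tau-a)\,P_\alpha^-.
\]
If $\tau=a$, the right hand side lies in $Bs_\alpha P_\alpha^-$, which is
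disjoint from $P_\alpha P_\alpha^-$. If $\tau\ne a$, a calculation in
$\mathrm{SL}_2(\R)$ shows that $\dot s_\alpha^{-1}e_\alpha(\tau-a)\in BB^-$, and
the right hand side lies in $P_\alpha P_\alpha^-$.
\end{proof}

\begin{lemma}\label{lemma-cone}
Set $I:=I(\alpha)$. The group $L_I$ preserves $\fu_\alpha$, and $L_I^\circ$
preserves $c_\alpha$. For each $l\in L_I$, the linear form $\lambda$ has a
constant nonzero sign on $\Ad(l)c_\alpha^\circ$.
\end{lemma}

\begin{proof}
Let $D$ be the union of $\{\alpha\}$ and the components of
$\Delta\setminus\Theta$ adjacent to $\alpha$. By (P2), every simple root outside
$D$ that is adjacent to $D$ belongs to $I$. The support of a root is connected,
so a root whose support meets $I$ in exactly $\{\alpha\}$ is supported in $D$.
Thus $\fu_\alpha$ is also the sum of the root spaces with coefficient $1$ at
$\alpha$ and $0$ on the rest of $I$, and this sum is preserved by $L_I$.

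The Lie algebra of $L_I$ is generated by that of $L$ together with the spaces
$\fg_{\pm\gamma}$, for $\gamma\in\Theta\setminus I$. Such a root $\gamma$ is
neither in $D$ nor adjacent to $D$, so $\fg_{\pm\gamma}$ annihilates
$\fu_\alpha$. Hence $L_I^\circ$ and $L^\circ$ have the same image in
$\mathrm{GL}(\fu_\alpha)$, and $L_I^\circ$ preserves $c_\alpha$.

As $L_I^\circ$ is normal in $L_I$, it also preserves the cone
$c:=\Ad(l)c_\alpha$. Choose $Z\in\fa$ with $\alpha(Z)=0$ and $\gamma(Z)>0$ for
every other simple root $\gamma$. For $X\in\fu_\alpha$ we have
\[
\lim_{s\to+\infty}\Ad\bigl(\exp(-sZ)\bigr)X=\lambda(X)E_\alpha .
\]
So $\lambda(X)E_\alpha\in c$ whenever $X\in c$. Since $c$ contains no line,
$\lambda$ cannot take both signs on $c$. A nonzero linear form with this
property has no zero in the interior of $c$.
\end{proof}

\begin{proposition}\label{proposition-monotone}
Let $g$ be a positive path and let $h\in G$. On any interval on which $x(t)$ is
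$I(\alpha)$-transverse to $hP$, the pivot $\tau_h(x(t))$ is strictly monotone.
\end{proposition}

\begin{proof}
Set $I:=I(\alpha)$. On the interval, write $h^{-1}g(t)=u(t)p(t)$ with
$u(t)\in U_I$ and $p(t)\in P_I^-$. Let $l(t)$ be the component of $p(t)$ in
$L_I$, and put $X:=g^{-1}g'=\sum_{\beta\in\Theta}X_\beta$. Differentiating, we
obtain
\begin{equation}\label{equation-derivative}
u^{-1}u'=\Ad(p)X-p'p^{-1}.
\end{equation}

Grade $\fg$ by the sum of the coefficients of a root at the elements of $I$.
The left hand side of (\ref{equation-derivative}) has only components of
positive degree, while $p'p^{-1}$ has none. The vector $X_\beta$ has degree $1$
when $\beta\in I$, and degree $0$ otherwise. The group $L_I$ preserves degrees,
and the unipotent radical of $P_I^-$ changes a homogeneous vector only by terms
of lower degree. Taking the components of positive degree in
(\ref{equation-derivative}) therefore gives
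\[
u^{-1}u'=\sum_{\beta\in I}\Ad(l)X_\beta .
\]
Now $L_I$ also preserves the coefficient at each individual element of $I$, so
only the term $\beta=\alpha$ contributes to the coefficient of $E_\alpha$. As
$\xi$ is a homomorphism,
\[
\frac{d}{dt}\,\tau_h(x(t))=\lambda(u^{-1}u')
=\lambda\bigl(\Ad(l(t))X_\alpha(t)\bigr).
\]

Fix a time $t_0$ in the interval. By continuity, $l(t)\in l(t_0)L_I^\circ$ for
all $t$. Lemma~\ref{lemma-cone} shows that $\Ad(l(t))X_\alpha(t)$ stays in the
cone $\Ad(l(t_0))c_\alpha^\circ$, on which $\lambda$ has a constant nonzero
sign. The same applies to the one-sided derivatives at the corners, and the
result follows.
\end{proof}

The proposition also shows that an intersection of a positive path with
$H_\alpha^\circ(h)$ survives a small change of $h$.

\begin{corollary}\label{corollary-stable}
Let $g$ be a positive path, and suppose that $x(t_0)\in H_\alpha^\circ(h)$ for
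an interior time $t_0$. Let $\varepsilon>0$. If $\tilde h$ is sufficiently close
to $h$, then $x(t)\in H_\alpha(\tilde h)$ for some $t$ with
$|t-t_0|<\varepsilon$.
\end{corollary}

\begin{proof}
Set $f:=h\dot s_\alpha^{-1}$, and apply Lemma~\ref{lemma-adjacent} to $f$ with
$a=0$, so that $f^+=h$. It shows that $x(t_0)$ is transverse to $fP$ and that
$\tau_f(x(t_0))=0$. By Proposition~\ref{proposition-monotone}, the function
$\tau_f(x(t))$ takes values of opposite signs at the ends of a small closed
interval about $t_0$.

If $\tilde h$ is close to $h$ and $\tilde f:=\tilde h\dot s_\alpha^{-1}$, then
$\tau_{\tilde f}(x(t))$ is defined on the same interval and has the same signs
at its ends. So it has a zero there, and Lemma~\ref{lemma-adjacent}(3) finishes
the proof.
\end{proof}

\section{Counting}\label{section-counting}

The following algorithm takes the place of the induction over boxes.

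\begin{conv}[Counting algorithm]\label{algorithm}
Let $(\gamma_1,\dots,\gamma_m)$ be a word in $\Delta$. Define integers
$z_\beta^{(i)}$, for $\beta\in\Theta$ and $0\le i\le m$, as follows.
\begin{enumerate}
\item Set $z^{(0)}_\beta:=0$ for all $\beta$.
\item If $\gamma_i\in\Theta$, set
\[
z^{(i)}_{\gamma_i}:=1+\sum_{\beta\in I(\gamma_i)}z^{(i-1)}_\beta .
\]
\item For every $\beta\ne\gamma_i$, set $z_\beta^{(i)}:=z_\beta^{(i-1)}$.
\end{enumerate}
For $\alpha\in\Theta$, let $b_\alpha$ be the least value of $z^{(m)}_\alpha$ as
the word runs over the reduced words for the elements of the coset
$w_0W_\alpha$.
\end{conv}

\begin{lemma}\label{lemma-size}
Let $\kappa$ be the Coxeter number of $W$. Then $b_\alpha\le(4^\kappa-1)/3$ for
every $\alpha\in\Theta$.
\end{lemma}

\begin{proof}
Split $\Delta$ into two sets of pairwise nonadjacent roots. Listing these two
sets alternately, $\kappa$ times in all, gives a reduced word for $w_0$, see
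\cite{steinberg}. A root has at most three neighbours, and none of them lies in
its own set. So, if all the counters are at most $z$ before one of the sets is
processed, they are at most $4z+1$ afterwards.
\end{proof}

\begin{proposition}\label{proposition-count}
Let $g:[0,T]\to U$ be a positive path, and let $h\in G$ and $\alpha\in\Theta$.
There are at most $b_\alpha$ times $t\in(0,T)$ with $x(t)\in H_\alpha^\circ(h)$.
\end{proposition}

\begin{proof}
Suppose that there are $r$ such times. Let $(\gamma_1,\dots,\gamma_m)$ be a
reduced word for an element $w\in w_0W_\alpha$ with $z_\alpha^{(m)}=b_\alpha$.
We prove that $r\le b_\alpha$ in three steps.

\medskip
\noindent{\bf Step 1: a chain of flags.} By Corollary~\ref{corollary-stable},
there is an open neighbourhood $\Omega$ of $h$ such that the path meets
$H_\alpha(\tilde h)$ at $r$ or more distinct times, for every
$\tilde h\in\Omega$. The set $BwP_\alpha=Bw_0P_\alpha$ is dense in $G$, so we
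may choose $\tilde h\in\Omega\cap BwP_\alpha$. Since the word is reduced, the
usual parametrisation of a Bruhat cell gives
\[
\tilde h\in v_1\dot s_{\gamma_1}v_2\dot s_{\gamma_2}\cdots
v_m\dot s_{\gamma_m}P_\alpha ,
\]
where $v_i\in\exp(\fg_{\gamma_i}+\fg_{2\gamma_i})$ and $\dot s_{\gamma_i}$
represents $s_{\gamma_i}$. For an element $f\in G$, to be chosen in the next
step, set
\[
h_0:=f,\qquad h_i:=h_{i-1}v_i\dot s_{\gamma_i}\quad(1\le i\le m).
\]

\medskip
\noindent{\bf Step 2: general position.} We choose $f$ so that the following
three conditions hold.
\begin{enumerate}
\item[(a)] The flag $x(t)$ is transverse to $h_0P$ for all $t\in[0,T]$.
\item[(b)] The path meets $H_\alpha(h_m)$ at $r$ or more distinct times.
\item[(c)] For each $i$ with $\gamma_i\in\Theta$, the path avoids
$H_{\gamma_i}(h_i)\setminus H^\circ_{\gamma_i}(h_i)$.
\end{enumerate}
Condition (a) holds for $f=1$, because $g(t)\in U$. By compactness, it holds
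for all $f$ near $1$. Condition (b) also holds for $f$ near $1$, because
$H_\alpha(h_m)=H_\alpha(f\tilde h)$ and $f\tilde h\in\Omega$.

By Lemma~\ref{lemma-bruhat}, condition (c) says that $f^{-1}x(t)$ avoids
finitely many submanifolds of $\F$ of codimension at least two, and these
submanifolds do not depend on $f$. On each smooth piece of the path, the map
$(f,t)\mapsto f^{-1}x(t)$ is a submersion. The inverse images of the
submanifolds thus have dimension at most $\dim G-1$, and their projections to
$G$ have measure zero. Hence (c) holds for almost every $f$, and the three
conditions can be met at once.

\medskip
\noindent{\bf Step 3: the induction.} Let $J_\beta^{(i)}$ be the set of
$t\in[0,T]$ with $x(t)\in H_\beta(h_i)$. We show, by induction on $i$, that
\[
|J_\beta^{(i)}|\le z_\beta^{(i)}\qquad\text{for all }\beta\in\Theta .
\]
For $i=0$, this is condition (a). Let $i\geq1$ and write $\gamma:=\gamma_i$. If
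$\gamma\notin\Theta$, then $h_iP=h_{i-1}P$ and nothing changes.

So assume that $\gamma\in\Theta$. By (P1), we have
$h_i=h_{i-1}e_\gamma(a)\dot s_\gamma$ for some $a\in\R$.
Lemma~\ref{lemma-adjacent}(1) gives $J_\beta^{(i)}=J_\beta^{(i-1)}$ for
$\beta\ne\gamma$. To deal with $\beta=\gamma$, consider the finite set
\[
J:=\bigcup_{\beta\in I(\gamma)}J_\beta^{(i-1)} .
\]
If $t\in J_\gamma^{(i)}$, then $x(t)\in H_\gamma^\circ(h_i)$, by (c). By
Lemma~\ref{lemma-adjacent}(2), the flag $x(t)$ is then transverse to
$h_{i-1}P$, and so $t\notin J$.

The set $[0,T]\setminus J$ is a union of at most $|J|+1$ intervals. On each of
them, $x(t)$ is $I(\gamma)$-transverse to $h_{i-1}P$. By
Proposition~\ref{proposition-monotone}, the pivot for $\gamma$ with respect to
$h_{i-1}$ takes the value $a$ at most once on each interval. By
Lemma~\ref{lemma-adjacent}(3), each interval contains at most one point of
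$J^{(i)}_\gamma$. Therefore
\[
|J_\gamma^{(i)}|\le|J|+1\le 1+\sum_{\beta\in I(\gamma)}z_\beta^{(i-1)}
=z_\gamma^{(i)},
\]
which completes the induction.

Finally, (b) gives $r\le|J_\alpha^{(m)}|\le z_\alpha^{(m)}=b_\alpha$.
\end{proof}

We can now prove the conjecture of Flamm, Tholozan, Wang and Zhang.

\begin{theorem}\label{theorem-main}
Let $G$ have a $\Theta$-positive structure. Let $(x_1,\dots,x_N)$ be a positive
tuple of flags, and let $y$ be any flag.
\begin{enumerate}
\item For each $\alpha\in\Theta$, at most $b_\alpha$ of the flags $x_j$ fail to
be $\alpha$-transverse to $y$.
\item If $N>\sum_{\alpha\in\Theta}b_\alpha$, then some $x_j$ is transverse to
$y$. In particular, this is so whenever $N\ge|\Theta|\,4^\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
After a translation, we may assume that $x_j=u_1\cdots u_jP^-$ with
$u_j\in U^{>0}$. Write $y=hP$, and suppose that $r$ of the flags $x_j$ lie in
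$H_\alpha(h)$.

The map $(u_1,\dots,u_N)\mapsto(u_1P^-,\dots,u_1\cdots u_NP^-)$ is a
homeomorphism from $U^N$ onto an open subset of $\F^N$, and $U^{>0}$ is open in
$U$. So any small perturbation of the tuple has the same form. By
Lemma~\ref{lemma-bruhat}, we may therefore move the $r$ flags into
$H_\alpha^\circ(h)$. By Lemma~\ref{lemma-path}, a positive path in $U$ passes
through the perturbed flags at distinct interior times.
Proposition~\ref{proposition-count} now gives $r\le b_\alpha$, which is (1).

A flag that is not transverse to $y$ fails to be $\alpha$-transverse to $y$ for
some $\alpha\in\Theta$. So (2) follows from (1) and Lemma~\ref{lemma-size}.
\end{proof}

The group and the cones can be defined over the real algebraic numbers.
Positivity and transversality are then semialgebraic conditions, and they make
sense over any real closed field, which is the setting of \cite{ftwz}.

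\begin{corollary}
Theorem~\ref{theorem-main} holds over every real closed field, with the same
integers $b_\alpha$.
\end{corollary}

\begin{proof}
For each $N$, the assertions of the theorem are first order sentences about
these semialgebraic sets. Apply the Tarski--Seidenberg principle, \cite{bcr}.
\end{proof}

The next consequence applies to the boundary map of any $\Theta$-positive
representation of a surface group, such as a Hitchin or a maximal
representation. No regularity of the map is needed.

\begin{corollary}
Let $\zeta$ be a map from a subset of the circle to $\F$ that sends cyclically
ordered tuples to positive tuples. For every flag $y$, there are at most
$\sum_{\alpha\in\Theta}b_\alpha$ points $s$ such that $\zeta(s)$ is not
transverse to $y$. \qed
\end{corollary}

In practice, the algorithm gives much smaller numbers than
Lemma~\ref{lemma-size}.

\begin{example}
Let $G$ be of tube type and of real rank $r$, so that $\Theta=\{\alpha\}$. The
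letter $\alpha$ occurs $r$ times in a reduced word for $w_0$, and each
occurrence adds $1$ to the counter. Hence $b_\alpha\le r$, and $N=r+1$ suffices.
This is best possible. Identify $\fu_\alpha$ with a Euclidean Jordan algebra of
rank $r$, let $x_j$ be $j$ times its unit, and let $y$ be an element with
eigenvalues $1,\dots,r$. Then $y$ is transverse to none of $x_1,\dots,x_r$.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_n(\R)$ and $\alpha=\alpha_k$. Read the boxes $(i,j)$ of a
$k\times(n-k)$ rectangle row by row, and give the box $(i,j)$ the letter
$\alpha_{n-k+i-j}$. This is a reduced word for the shortest element of
$w_0W_\alpha$. The value $z(i,j)$ produced at that box satisfies
\[
z(i,j)=1+z(i-1,j-1)+z(i-1,j)+z(i,j-1),\qquad z(i,0)=z(0,j)=0,
\]
which is the induction suggested by Example~\ref{example-cauchon}. Thus $2z+1$
satisfies the recurrence for the Delannoy numbers, and
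\[
b_{\alpha_k}\le\sum_{d\ge1}2^{d-1}\binom{k}{d}\binom{n-k}{d}.
\]
For fixed $k$, this is a polynomial in $n$ of degree $k$. The bound in
\cite{sss2} has degree $2k-3$.
\end{example}

\begin{example}
Let $G=\mathrm{SO}_0(p,q)$ with $2\le p<q$, and let $\alpha=\alpha_1$, which
corresponds to isotropic lines. Use the word $(1,\dots,p-1,p,p-1,\dots,1)$. The
first occurrence of the letter $i<p$ produces the value $i$, and the second
produces $2i+2(i+1)+\dots+2(p-1)$. So $b_{\alpha_1}\le p(p-1)$, whatever the
value of $q$.
\end{example}

\begin{example}
Let $G$ be split of type $D_4$, with central node $2$. For the node $2$, the
word $(2,1,3,4,2,1,3,4,2)$ produces the values
\[
1,\ 2,\ 2,\ 2,\ 8,\ 11,\ 11,\ 11,\ 42 .
\]
For the node $1$, the word $(1,2,3,4,2,1)$ produces the values
$1,2,3,3,10,12$, and the nodes $3$ and $4$ behave in the same way. Since
$42+3\cdot12=78$, Theorem~\ref{theorem-main} shows that every flag is transverse
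to at least one member of any positive $79$-tuple.
\end{example}

\end{document}
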